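\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\g{\mathfrak{g}}
\newcommand\fu{\mathfrak{u}}
\newcommand\eps{\varepsilon}
\newcommand\poly{\operatorname{poly}}
\newcommand\Lip{\operatorname{Lip}}
\newcommand\nil{{\operatorname{nil}}}
\newcommand\sml{{\operatorname{sml}}}
\newcommand\unf{{\operatorname{unf}}}
\newcommand\Grow{\mathcal{F}}

\begin{document}
\title[Arithmetic regularity in linear time]{The arithmetic regularity lemma in deterministic linear time, and applications}
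\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The arithmetic regularity lemma of Green and Tao writes any function $f:[N]\to[0,1]$ as the sum of an irrational virtual nilsequence of degree $\le s$, a term small in $L^2$, and a term with tiny $U^{s+1}$-norm. We show that for every $s$ such a decomposition, complete with its nilmanifold and its frequencies, can be computed \emph{deterministically} in $O(N)$ steps. With randomness, $O(\log N)$ steps and non-adaptive queries suffice. Both bounds are optimal.

The main ingredient is an algorithm, with the same running times, which finds an almost best-fitting polynomial orbit on any given nilmanifold. As applications we obtain deterministic linear-time algorithms for the inverse theorem for the Gowers norms, and for estimating the number of $k$-term progressions, or of any linear pattern of finite complexity, in a subset of $[N]$.
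\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Szemer\'edi's regularity lemma \cite{sz} started life as a pure existence statement. Alon, Duke, Lefmann, R\"odl and Yuster \cite{adlry} later showed how to find a regular partition in polynomial time. Kohayakawa, R\"odl and Thoma \cite{krt} brought the time down to $O(n^2)$ for a graph on $n$ vertices, which is optimal for a deterministic algorithm. Frieze and Kannan \cite{fk} showed that random sampling does better still.

In this paper we prove the corresponding results for the \emph{arithmetic} regularity lemma of Green and Tao \cite[Theorem 1.2]{gt}, for Gowers norms of every order. Here the structured object is a nilsequence $F(g(n)\Gamma)$ on a nilmanifold $G/\Gamma$. It depends on real parameters that must be known to within negative powers of $N$. Searching through them takes $N^C$ steps, where $C$ grows with the dimension of $G$, and that dimension is typically of tower type.

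We follow \cite[\S1]{gt} for the notions of growth function, filtered nilmanifold, polynomial sequence, (virtual) nilsequence, complexity and Gowers norm, and \cite[Definition A.6]{gt} for irrationality. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x\in\R$ to $\Z$, and $\D$ for the closed unit disc. Inner products and the norm $\|\cdot\|_2$ are averages.

A \emph{step} of an algorithm is one of the following: an arithmetic operation (including comparison and division with remainder) on integers of $O(\log N)$ bits; an access to memory; a query for one value of the input, to a fixed accuracy; or, for a randomised algorithm, the choice of a uniformly random integer from a given range. Finite objects that depend only on the fixed parameters are part of the program. An algorithm is \emph{non-adaptive} if the places it queries depend only on $N$ and on its random choices. Throughout, $N\ge2$.\vspace{11pt}

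\textsc{The regularity lemma.} Our main result is as follows. The terms \emph{free} and \emph{independent} are explained after the statement.

\begin{theorem}[Arithmetic regularity in optimal time]\label{main}
Let $s\ge1$, let $0<\eps<1/2$, and let $\Grow$ be a growth function. There is an algorithm which, given $N$ and $f:[N]\to[0,1]$, outputs an integer $M=O_{s,\eps,\Grow}(1)$ and descriptions of the first two terms of a decomposition
\[ f=f_\nil+f_\sml+f_\unf \]
with the following properties:

\textup{(}Structure\textup{)} $f_\nil$ is a virtual nilsequence of degree $\le s$, complexity $\le M$ and scale $N$ which is $(\Grow(M),N)$-irrational. It is moreover free, with $(\Grow(M),N)$-independent frequencies.

\textup{(}Smallness\textup{)} $\|f_\sml\|_2\le\eps$.

\textup{(}Uniformity\textup{)} $\|f_\unf\|_{U^{s+1}[N]}\le1/\Grow(M)$.

\textup{(}Range\textup{)} $0\le f_\nil\le1$ and $0\le f_\nil+f_\sml\le1$.

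The algorithm may be taken to be either
\begin{itemize}
\item[(a)] deterministic, with $O_{s,\eps,\Grow}(N)$ steps; or
\item[(b)] randomised and non-adaptive, with $O_{s,\eps,\Grow}(\log N)$ steps and probability of success at least $1-\eps$.
\end{itemize}
\end{theorem}

\begin{definition}[Free nilsequences]
Let $1\le d_1,\dots,d_m\le s$. Let $\fu=\fu_1\oplus\dots\oplus\fu_s$ be the free graded Lie algebra on generators $Y_j$ of degree $d_j$, with all terms of degree greater than $s$ set to zero. Filter $U=\exp\fu$ by degree, and for $\alpha\in\R^m$ put
\[ g_\alpha(n):=\exp\Big(\sum_{j=1}^m\alpha_jn^{d_j}Y_j\Big). \]
A virtual nilsequence of complexity $\le M$ is \emph{free} if it has the form $F(g_\alpha(n)\Lambda,n\bmod q,n/N)$, where $\Lambda$ is a lattice in $U$ and the $Y_j$ have rational coordinates of height $\le M$ in the Mal'cev basis. We call $(U/\Lambda,q,F)$ its \emph{model} and the $\alpha_j$ its \emph{frequencies}. The frequencies are \emph{$(A,N)$-independent} if
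\[ \Big\|\sum_{j:d_j=i}k_j\alpha_j\Big\|\ge AN^{-i} \]
for every $i$ and all integers $k_j$ with $0<\sum_{j:d_j=i}|k_j|\le A$.
\end{definition}

\emph{Remarks.} The description of $f_\nil$ consists of a model, taken from a finite list that does not depend on $N$, and rational frequencies of $O(\log N)$ bits. From the output, each of the three components can be evaluated at any point, to any fixed accuracy, in $O(1)$ steps. Independence is a form of Altman's linear irrationality \cite{altman}. It allows one to count all systems of linear forms in $f_\nil$, with no flag condition (Lemma \ref{count}).

Neither running time can be improved, even if only queries are counted.

\begin{proposition}[Optimality]\label{lower}
Suppose that $\eps\le1/16$ and $\Grow\ge2^{s+5}$. An algorithm which outputs $f_\nil$ as above for every $f:[N]\to\{0,1\}$ needs at least $N/2$ queries if it is deterministic. It needs at least $\log_2N-O(1)$ queries if it is randomised and succeeds with probability at least $1/2$.
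\end{proposition}

\textsc{The optimisation theorem.} Theorem \ref{main} rests on the fact that a polynomial orbit can be fitted to arbitrary data almost as well as is possible.

\begin{theorem}[Optimisation over orbits]\label{opt}
Let $(G/\Gamma,G_\bullet)$ be a filtered nilmanifold, let $(\Phi_a)_{a\in\mathcal A}$ be a finite family of continuous real functions on $G/\Gamma$, and let $0<\eps<1/2$. For $f:[N]\to\mathcal A$ and $g\in\poly(\Z,G_\bullet)$ put
\[ S(g):=\E_{n\in[N]}\Phi_{f(n)}(g(n)\Gamma). \]
Given $f$, one can find $g^*$ with $S(g^*)\ge\sup_gS(g)-\eps$
\begin{itemize}
\item[(a)] deterministically, in $O(N)$ steps;
\item[(b)] non-adaptively, with probability at least $1-\eps$, in $O(\log N)$ steps.
\end{itemize}
The implied constants depend on the nilmanifold, the $\Phi_a$ and $\eps$.
\end{theorem}

\textsc{Applications.} The proof of Theorem \ref{opt} does not use the inverse theorem for the Gowers norms, and its output lives on the prescribed nilmanifold. So it makes any inverse theorem on $[N]$ algorithmic with essentially no loss in the bounds. The theorem of Leng, Sah and Sawhney \cite[Theorem 1.2]{lss} asserts that the nilsequence in the next statement exists.

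\begin{corollary}\label{inverse}
Let $0<\delta\le1/10$, and let $f:[N]\to\D$ satisfy $\|f\|_{U^{s+1}[N]}\ge\delta$. Put $\ell=\log^{C_s}(1/\delta)$ for a suitable constant $C_s$. One can find a nilsequence $\psi$ of degree $\le s$, dimension $\le\ell$ and complexity $\le\exp(\ell)$ with $|\langle f,\psi\rangle|\ge\exp(-\ell)$, either deterministically in $O_{s,\delta}(N)$ steps or with probability at least $2/3$ in $O_{s,\delta}(\log N)$ steps.
\end{corollary}

Counting four-term progressions in the obvious way takes about $N^2$ steps. An approximate count, with no chance of error, is much cheaper.

\begin{corollary}\label{patterns}
Let $\psi_1,\dots,\psi_t:\Z^D\to\Z$ be non-zero, pairwise linearly independent linear forms, and let $\eps>0$. Given $f:[N]\to[0,1]$, extended by zero to $\Z$, one can compute $\E_{n\in[N]^D}\prod_{i=1}^tf(\psi_i(n))$ to within $\eps$ deterministically in $O(N)$ steps. The implied constant depends on the forms and on $\eps$.
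\end{corollary}

Our results are optimal in $N$ only. The implied constants in the running times are very large and we do not track them. In particular, we do not claim that those in Corollary \ref{inverse} are quasipolynomial in $1/\delta$.

Here is the idea of the proof. One reduces to the case in which $f$ correlates with $F(g(n)\Gamma)$, where $g$ is equidistributed, the centre of $G$ is a line, and $F$ oscillates along that line. Look at $f$ on a progression $\{n_0+ah_0+bh\}$ with $a,b$ bounded. The row $b=0$ does not depend on $h$. If $g$ is equidistributed on this row, then for many $h$ the values of $f$ leave only boundedly many possibilities for the point $g(n_0+Qh)\Gamma$, where $Q$ is a constant. Crucially, their number does not depend on the accuracy demanded. Hence one of boundedly many lookup tables converts $f$ into a noisy copy of the orbit itself, and from this $g$ can be read off one coordinate at a time.

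A suitable row always occurs in an explicit set of polylogarithmic size, which gives a deterministic algorithm with $N\log^{O(1)}N$ steps. To remove the logarithms we first regularise $f$ on short blocks. After that it is safe to look only at the multiples of a few primes.\vspace{11pt}

\textsc{Relation to previous work.} The existence of the decomposition is due to Green and Tao \cite{gt}, using the inverse theorem of Green, Tao and Ziegler \cite{gtz}. Altman \cite{altman} strengthened it so as to handle non-flag systems. Lemmas \ref{normal} and \ref{count} below are versions of his factorisation and counting results.

For $s=1$ the basic task is to locate large Fourier coefficients. Sublinear algorithms for this go back to Goldreich and Levin \cite{gl}; see \cite{ags,hikp} for cyclic groups. Algorithmic regularity lemmas for $s=1$ on groups of bounded exponent appear in \cite{dns,dgkr}. On $\mathbb F_p^n$ there are randomised quadratic \cite{tw,cbadg} and cubic \cite{klt} Goldreich--Levin theorems, and an algorithmic regularity lemma for polynomials \cite{bht}.

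The closest work in higher order is that of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{cgs}. They obtain a $U^3$-regularisation on any abelian group of order $N$, as a table of values, from the eigenvectors of an $N\times N$ matrix. For $s\ge2$ we know of no earlier deterministic algorithm that takes $o(N^2)$ steps.

Several of our devices are borrowed. Decoding with the help of advice on a fixed subspace is familiar from local list decoding \cite{gl,stv,gkz}. Lemma \ref{rigid} is an application of Goursat's lemma; see \cite{vj} for a rigidity property of self-joinings of nilsystems in a related spirit. Lemma \ref{weak} is the boosting argument of \cite{ttv}. Finding a frequency in blocks of about $\log\log N$ digits comes from \cite{hikp}, and tabulating all very short inputs is the method of \cite{four}.

\section{Proof of the regularity lemma}\label{reg-sec}

In this section we deduce Theorem \ref{main} from Theorem \ref{opt}. We first fix some conventions.

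Let $G/\Gamma$ be a filtered nilmanifold of degree $\le s$, with metric $d$, and let $\g_{(i)}$ be the Lie algebra of $G_{(i)}$. Rational subgroups are always closed and connected; they and their quotients carry the induced filtrations. By Taylor expansion \cite[Lemma A.1]{gt} and the Baker--Campbell--Hausdorff formula, $\poly(\Z^D,G_\bullet)$ consists of the maps
\[ g(n)=\exp\Big(\sum_{|i|\le s}n^iX_i\Big),\qquad X_i\in\g_{(|i|)}, \]
where $i$ is a multi-index. This formula also defines $g$ on $\R^D$. We call the $X_i$ the \emph{coefficients} of $g$ and write them in the Mal'cev basis. We say that $g$ is \emph{$(A,N)$-smooth} if $|X_i|\le AN^{-|i|}$ for all $i$, and \emph{$A$-rational} if the coordinates of all the $X_i$ have a common denominator at most $A$. The properties of these notions that we need are in Appendix \ref{app}.

A sequence is \emph{explicit} if the coordinates of its coefficients are rationals of $O(\log N)$ bits. A nilsequence is explicit if, in addition, its nilmanifold and Lipschitz function come from a fixed finite list. All outputs of our algorithms are explicit.

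The group $\poly(\Z,G_\bullet)$ is itself a simply connected nilpotent Lie group, with lattice $\poly(\Z,\Gamma_\bullet)$. Multiplying $g$ on the right by an element of this lattice does not change the orbit $g(n)\Gamma$, and can be used to make the coefficients $O(1)$. We then call $g$ \emph{reduced}. For explicit $g$ this takes $O(1)$ steps, using Mal'cev coordinates and integer parts. So do products, inverses, and locating $g(n)\Gamma$ to any fixed accuracy.

Up to isomorphism there are finitely many filtered nilmanifolds of complexity $\le M$, and on each of them the functions of Lipschitz norm $\le M$ form a precompact set. So, after rounding the input to finitely many values, $O(1)$ uses of Theorem \ref{opt} will approximately maximise $\operatorname{Re}\langle u,\psi\rangle$, or minimise $\|u-\psi\|_2^2$, over nilsequences $\psi$ of complexity $\le M$. We may also restrict the degree, the dimension or the range of $\psi$. To compare the results we evaluate averages over $[N]$ to fixed accuracy, which takes $O(N)$ steps, or $O(1)$ random samples. This already proves Corollary \ref{inverse}.\vspace{11pt}

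\textsc{A weak regularity lemma.}

\begin{lemma}\label{weak}
Let $\Omega$ be $[0,1]$ or $\D$, and fix $s,M\ge1$ and $\tau>0$. Suppose we are given $u:[N]\to\Omega$ and an explicit $\Omega$-valued nilsequence $\phi_0$ of degree $\le s$. With $O(1)$ uses of Theorem \ref{opt} at length $N$, and $O(1)$ averages, we can find another such nilsequence $\phi$ with $\|u-\phi\|_2\le\|u-\phi_0\|_2$ and
\[ |\langle u-\phi,\psi\rangle|\le\tau \]
for all nilsequences $\psi$ of degree $\le s$ and complexity $\le M$. The complexity of $\phi$ is bounded in terms of $s,M,\tau$ and the complexity of $\phi_0$.
\end{lemma}

\begin{proof}
Start with $\phi=\phi_0$. Find $\psi$ maximising $\operatorname{Re}\langle u-\phi,\psi\rangle$ to within $\tau/4$, and estimate this quantity to within $\tau/4$. If the estimate is less than $\tau/2$ we are done, because the class of $\psi$ is closed under multiplication by unit scalars. Otherwise $\operatorname{Re}\langle u-\phi,\psi\rangle\ge\tau/4$. Replace $\phi$ by the nearest-point projection of $\phi+\tau\psi/(4M^2)$ to $\Omega$, which is a nilsequence on the product nilmanifold. The projection is a contraction, so $\|u-\phi\|_2^2$ falls by at least $\tau^2/(16M^2)$. This can happen only $O(1)$ times.
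\end{proof}

\textsc{Obtaining irrationality.}

\begin{lemma}\label{normal}
Fix $s,\eps,\Grow$. For each $M_0$ there is a number $\mathcal B(M_0)$ with the following property. Given an explicit $[0,1]$-valued nilsequence $\phi$ of degree $\le s$ and complexity $\le M_0$, we can compute in $O(1)$ steps an integer $M\le\mathcal B(M_0)$ and a function $f_\nil:[N]\to[0,1]$ which has the structure property of Theorem \ref{main} and satisfies $|\phi-f_\nil|\le\eps/2$ on $[N]$.
\end{lemma}

\begin{proof}
Write $\phi(n)=F(g(n)\Gamma)$ with $g$ reduced, and let $\Grow'$ be a growth function to be chosen. We maintain a factorisation
\[ g(n)=\beta(n)\exp\Big(\sum_{i=1}^sn^ia_i\Big)\rho(n),\qquad a_i\in S_i, \]
where each $S_i\subseteq\g_{(i)}$ is a subspace with a given rational basis. We also maintain an integer $M'$ such that $\beta$ is $(M',N)$-smooth, $\rho$ is $M'$-rational, and all coefficients and the heights of the bases are at most $M'$. Initially $\beta=g(0)$, $\rho$ is trivial and $S_i=\g_{(i)}$.

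Test whether some $S_i$ has a non-zero integer linear form $k$, of $\ell^1$-norm at most $\Grow'(M')$ in the given basis, with $k(a_i)=z+\theta$, where $z\in\Z$ and $|\theta|<\Grow'(M')N^{-i}$. If so, choose a rational multiple $Y$ of a basis vector with $k(Y)=1$. Multiply $\beta$ on the right by $\exp(\theta n^iY)$ and $\rho$ on the left by $\exp(zn^iY)$, and adjust the middle factor to compensate. All commutators which arise have degree greater than $i$ in $n$. Hence $a_1,\dots,a_{i-1}$ are unchanged, and $a_i$ becomes $a_i-(z+\theta)Y$. Replace $S_i$ by $\ker k$, reset $S_j=\g_{(j)}$ for $j>i$, increase $M'$ as necessary, and repeat. The vector $(\dim S_1,\dots,\dim S_s)$ decreases lexicographically, so the process stops after $O_{M_0,s}(1)$ rounds.

List the final bases as $X_1,\dots,X_m$, with $X_j$ in the basis of $S_{d_j}$, and let the $\alpha_j$ be the corresponding coordinates of the $a_i$. They are $(\Grow'(M'),N)$-independent. The assignment $Y_j\mapsto X_j$ defines a rational homomorphism $\sigma:U\to G$, and $g=\beta\sigma(g_\alpha)\rho$.

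Take $q=Q(M')$ and $\Lambda(M')$ from Lemma \ref{basic}(iii), and choose a lattice $\Lambda$ of rational points of $U$ with $\sigma(\Lambda)\subseteq\Lambda(M')$. The map $t\mapsto\beta(Nt)$ has coefficients at most $M'$, so it is close to a member $b$ of a fixed finite net. Put
\[ \tilde F(x\Lambda,r,t):=F(b(t)\sigma(x)\rho(r)\Gamma) \]
for $0\le t\le1$, and let $\tilde F$ be constant in $t$ on either side of this interval. Then $f_\nil(n):=\tilde F(g_\alpha(n)\Lambda,n\bmod q,n/N)$ is free, of complexity $M=O_{M_0,s,M'}(1)$. It is within $\eps/2$ of $\phi$ if the net is fine enough.

Finally, an $i$-horizontal character $\xi$ of $U$ kills all commutators of degree $i$ and everything of higher degree. It is therefore determined by its values at the $Y_j$ with $d_j=i$. If $\xi$ has complexity at most $\Grow(M)$, these values are rationals of height $O_{M,\Grow(M)}(1)$. Comparing coefficients of $n^i$ in the Taylor expansion shows that $\xi$ sends the $i$th Taylor coefficient of $g_\alpha$ to $i!\sum_{d_j=i}\alpha_j\xi(\exp Y_j)$. Thus, if $\Grow'$ grows fast enough, we have both $(\Grow(M),N)$-irrationality and $(\Grow(M),N)$-independence.
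\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal N(M)$ be the set of $[0,1]$-valued nilsequences of degree $\le s$ and complexity $\le M$. We define $s=M_0\le M_1\le\cdots$ recursively. Given $M_k$, the inverse theorem \cite{gtz}, \cite[Theorem 2.1]{gt} provides parameters in Lemma \ref{weak}, with $\Omega=[0,1]$, for which the output satisfies
\begin{equation}\label{unif}
\|u-\phi\|_{U^{s+1}[N]}\le1/\Grow(\mathcal B(M_k)).
\end{equation}
Take $M_{k+1}$ so large that $(\phi_0+\phi)/2\in\mathcal N(M_{k+1})$ whenever $\phi_0\in\mathcal N(M_k)$.

Put $\theta=\eps^2/64$ and $E_k=\inf\{\|f-\psi\|_2^2:\psi\in\mathcal N(M_k)\}$. For $0\le k\le\lceil1/\theta\rceil$, compute $\psi_k\in\mathcal N(M_k)$ with $\|f-\psi_k\|_2^2\le E_k+\theta$, and a number $E_k'\in[0,1]$ within $\theta$ of $E_k$. Choose $k$ with $E_k'-E_{k+1}'\le\theta$, so that $E_k-E_{k+1}\le3\theta$. Apply Lemma \ref{weak} with $u=f$ and $\phi_0=\psi_k$ to get $\phi$ satisfying \eqref{unif}. By the parallelogram law,
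\[ \tfrac14\|\phi-\psi_k\|_2^2=\tfrac12\|f-\phi\|_2^2+\tfrac12\|f-\psi_k\|_2^2-\big\|f-\tfrac{\phi+\psi_k}2\big\|_2^2\le E_k+\theta-E_{k+1}. \]
Hence $\|\phi-\psi_k\|_2\le\eps/2$. Obtain $f_\nil$ by applying Lemma \ref{normal} to $\psi_k$, and put $f_\sml=\phi-f_\nil$ and $f_\unf=f-\phi$. All four properties follow.

We have made $O(1)$ calls, of $O(1)$ possible kinds, to Theorem \ref{opt} and to the evaluation of averages. In each, the input at $n$ needs only the value $f(n)$. In case (b) we give each call a sufficiently small probability of failure. We also draw the queries for all possible calls in advance, which makes the algorithm non-adaptive.
\end{proof}

\section{Proof of the optimisation theorem}\label{opt-sec}

A \emph{horizontal character} of $G/\Gamma$ is a continuous homomorphism $\eta:G\to\R$ with $\eta(\Gamma)\subseteq\Z$. These form a lattice, on which we fix a norm $|\eta|$.

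\begin{definition}
A sequence $g\in\poly(\Z^D,G_\bullet)$ is \emph{$(A,N)$-generic} if, for every horizontal character with $0<|\eta|\le A$, the polynomial $\eta(g(n))=\sum_i\alpha_in^i$ has $\|\alpha_i\|>AN^{-|i|}$ for some $i\ne0$. We write $g\sim g^*$ (at scale $N$) if $g=\beta g^*\rho$, where $\beta$ is $(O(1),N)$-smooth and $\rho$ is $O(1)$-rational.
\end{definition}

If $G$ is non-trivial and $A$ is large, genericity forces $N$ to be large.

We shall develop the two algorithms side by side. A \emph{task} has an input, which is a function from $[N]$ to a fixed finite set. It also has a \emph{hidden} sequence $g$, which is related to the input by some hypothesis and need not be unique. The task is \emph{feasible} if both of the following exist:
\begin{itemize}
\item[(D)] a deterministic algorithm with $O(N\log^{O(1)}N)$ steps which lists $O(\log^{O(1)}N)$ answers, among which there is a correct one for each admissible $g$;
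\item[(R)] a non-adaptive randomised algorithm with $O(\log N)$ steps whose answer is, for each admissible $g$, correct with probability $\gg1$.
\end{itemize}
To \emph{guess} one of $O(1)$ alternatives means to try them all in (D), and to choose one at random in (R). A bounded chain of guesses and feasible tasks is feasible, provided that each value of a later input takes $O(1)$ steps to compute and that the places queried do not depend on earlier answers. Algorithms are stopped when their time runs out. Inputs that can only be computed approximately are rounded to a fine finite set; this is harmless and we shall not mention it again.

Call a Lipschitz function $F:G/\Gamma\to\D$ \emph{primitive} if the centre $Z$ of $G$ is one-dimensional, $F\ne0$, and $F(zx)=e(\xi(z))F(x)$ for all $z\in Z$ and $x\in G/\Gamma$, where $\xi:Z\to\R$ is a non-trivial continuous homomorphism. The following proposition is proved in \S\ref{dec-sec}.

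\begin{proposition}[Decoding]\label{decode}
Let $F$ be primitive and let $0<\delta\le1$. There is a threshold $A$ for which the following task is feasible. The input is $u:[N]\to\D$. The hidden sequence $g$ is $(A,N)$-generic and satisfies
\[ \big|\E_{n\in[N]}u(n)\overline{F(g(n)\Gamma)}\big|\ge\delta. \]
A correct answer is an explicit $g^*$ with $g\sim g^*$.
\end{proposition}

\textsc{Reduction to decoding.} We need two simple lemmas.

\begin{lemma}\label{polish}
Fix $\tau>0$. Suppose that $g$ is reduced and that we know an explicit $g^*$ with $g\sim g^*$. With one guess and $O(1)$ steps we can find an explicit $g_1$ such that $g=\beta g_1$ with $\beta$ $(\tau,N)$-smooth.
\end{lemma}

\begin{proof}
Reduce $g^*$ and write $g=\beta'g^*\rho$. Then $\rho$ has bounded coefficients and bounded denominators, so there are $O(1)$ possibilities for it. The sequence $\beta'(N\cdot)$ lies in a fixed compact set. So $\beta'=\beta\beta_0$, where $\beta$ is $(\tau,N)$-smooth and $\beta_0(N\cdot)$ lies in a fixed finite set of rational sequences. Guess $\beta_0$ and $\rho$, and put $g_1=\beta_0g^*\rho$.
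\end{proof}

\begin{lemma}\label{span}
Consider the functions $x\Gamma\mapsto F(\pi(x)\pi(\Gamma))$, where $\pi$ is the quotient map by a rational normal subgroup and $F$ is primitive. Together with the constants, they span a dense subspace of $C(G/\Gamma)$.
\end{lemma}

\begin{proof}
We induct on $\dim G$, the case $\dim G=0$ being trivial. The centre $Z$ is rational. Expanding a smooth function in a Fourier series along the torus $Z/(Z\cap\Gamma)$, we may assume that it transforms under $Z$ by $e(\xi)$, for a rational linear form $\xi$. If $\xi$ is injective, the function is a multiple of a primitive one. Otherwise it descends to the quotient of $G$ by $\ker\xi$, which has smaller dimension.
\end{proof}

\begin{proposition}\label{reduce}
In the setting of Theorem \ref{opt}, let $g$ be any hidden sequence. We can find $g^*$ with $S(g^*)\ge S(g)-\eps$ using $O(1)$ guesses, $O(1)$ correctly answered decoding tasks and $O(1)$ further steps. The input at $n$ of each decoding task is computed from $n$ and $f(n)$. This holds whatever the thresholds for the decoding tasks may be.
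\end{proposition}

\begin{proof}
It is enough to achieve an error $O(\eps)$. We may assume that $g$ is reduced.

\emph{The generic case.} Suppose first that $g$ is $(A,N)$-generic for a sufficiently large constant $A$. By Lemma \ref{span} there are quotient maps $\pi_j:G\to G_j$ and primitive functions $F_j$ on $G_j/\Gamma_j$, for $1\le j\le m$, such that each $\Phi_a$ is within $\eps$ of a function $c_{a,0}+\sum_jc_{a,j}F_j\circ\pi_j$. Thus for every $g'$ the quantity $S(g')$ is within $\eps$ of $S_0+\sum_jS_j(g')$, where $S_0$ is independent of $g'$ and
\[ S_j(g'):=\E_{n\in[N]}c_{f(n),j}F_j(\pi_j(g'(n))\Gamma_j). \]
Guess the set $J=\{j:|S_j(g)|\ge\eps/m\}$. Each $\pi_j\circ g$ is generic by Lemma \ref{basic}(iv). So for $j\in J$ a decoding task, followed by Lemma \ref{polish}, gives an explicit $g_j=\beta_j\cdot(\pi_j\circ g)$ with $\beta_j$ $(O(1),N)$-smooth.

Let $K=\bigcap_{j\in J}\ker\pi_j$ and $\bar G=G/K$, and let $\bar g$ be the image of $g$. The $\pi_j$ induce an injective rational homomorphism
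\[ \iota:\poly(\Z,\bar G_\bullet)\to\mathcal P:=\prod_{j\in J}\poly(\Z,(G_j)_\bullet) \]
which commutes with dilations of the variable. A rational weak Mal'cev basis passing through the image of $\iota$ gives a polynomial cross-section for the left cosets of this image \cite[\S1.2]{cg}. Hence there is a polynomial map $r:\mathcal P\to\poly(\Z,\bar G_\bullet)$, with rational coefficients, such that $r(x\iota(y))=r(x)y$. In particular
\[ r\big((g_j(N\cdot))_j\big)=r\big((\beta_j(N\cdot))_j\big)\,\bar g(N\cdot). \]
We can compute the left side, and the first factor on the right has bounded coefficients. Undoing the dilation therefore gives an explicit sequence $\sim\bar g$. Apply Lemma \ref{polish} with a small $\tau$, and lift the result to $g'\in\poly(\Z,G_\bullet)$ by a rational linear section that respects the filtrations.

If $\pi_j$ kills $K$, then $|S_j(kg')-S_j(g)|\le\eps/m$ for every $k\in K$, provided $\tau$ was small enough. Let $J'$ be the set of the remaining $j$. It is disjoint from $J$, so $|S_j(g)|<\eps/m$ for $j\in J'$. For such $j$ the non-trivial connected normal subgroup $\pi_j(K)$ meets the centre of $G_j$ in positive dimension, and so contains it. Thus there is a rational $k_j\in K$ such that $\pi_j(k_j)$ is central and multiplies $F_j$ by $-1$.

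For $\omega\in\{0,1\}^{J'}$ put $k_\omega=\prod_{j\in J'}k_j^{\omega_j}$, in a fixed order. Changing $\omega_j$ changes the sign of $S_j(k_\omega g')$, so $\E_\omega S_j(k_\omega g')=0$ for $j\in J'$. Consequently $\E_\omega S(k_\omega g')\ge S(g)-3\eps$. Guess the best $\omega$ and output $k_\omega g'$.

\emph{The general case.} Factorise $g=\beta v\rho$ by Lemma \ref{factor}, with a growth function $\Grow'$ to be chosen. Guess $M$, $H$ and $\rho$. Guess also a member $b$ of a finite rational net that is very close to $t\mapsto\beta(Nt)$. Put $Q=Q(M)$ and $\Lambda=H\cap\Lambda(M)$, and let $R$ be large in terms of $M$ and $\eps$. Consider the optimisation problem on $H/\Lambda$ with input $n\mapsto(f(n),n\bmod Q,\lceil Rn/N\rceil)$ and functions
\[ \Phi'_{a,r,j}(x\Lambda):=\Phi_a(b(j/R)x\rho(r)\Gamma). \]
Its objective $S'$ satisfies $|S'(v)-S(g)|\le\eps$, and $|S'(v')-S(b(\cdot/N)v'\rho)|\le\eps$ for every $v'$. For each $M$ only finitely many such problems arise. We can therefore choose $\Grow'(M)$ so large that the generic case applies to $v$ in all of them. If it returns $v^*$, we output $b(\cdot/N)v^*\rho$.
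\end{proof}

Take the hidden $g$ to be almost optimal. By Propositions \ref{decode} and \ref{reduce}, finding an almost optimal $g^*$ is feasible. Run the randomised algorithm a large constant number of times, estimate $S$ at each answer by sampling, and keep the best. This proves Theorem \ref{opt}(b). Evaluating $S$ at every member of the deterministic list gives a weak form of (a), with $O(N\log^{O(1)}N)$ steps.\vspace{11pt}

\textsc{Removing the logarithms.} We may assume that $N$ is large. Put
\[ B_1=\lfloor(\log N)^{1/2}\rfloor,\qquad B_2=\lfloor\exp((\log\log N)^2)\rfloor,\qquad B_3=N. \]
For $k=1,2$ we have $B_k=o(B_{k+1})$, while $B_k$ exceeds every fixed power of $\log B_{k+1}$.

Call $B_k$ \emph{fast} if, for every choice of $G/\Gamma$, $(\Phi_a)$ and $\eps$, the optimisation problem for inputs of length $B_k$ can be solved deterministically in $O(B_k)$ steps, after a single preparation of $o(N)$ steps. The length $B_1$ is fast: there are only $|\mathcal A|^{B_1}=N^{o(1)}$ inputs, and we tabulate the answers using the weak form of (a). So it suffices to show that if $B=B_k$ is fast then so is $N'=B_{k+1}$. Assume that $B$ is fast. We shall use only $O(1)$ kinds of problem at length $B$, so the total preparation remains $o(N)$.

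\begin{claim}\label{sample}
Fix $M\ge1$ and $\tau>0$. Given $u:[N']\to\D$, we can compute in $O(N')$ steps a function $\tilde u:[N']\to\D$, each of whose values then takes $O(1)$ steps to evaluate, with the following property. For every nilsequence $\psi$ of complexity $\le M$, all but $O_{M,\tau}(1)$ primes $q\le B^{1/3}$ satisfy
\[ \big|\E_{m\in[N'/q]}\tilde u(qm)\overline{\psi(qm)}-\E_{n\in[N']}u(n)\overline{\psi(n)}\big|\le\tau. \]
\end{claim}

\begin{proof}
Cut $[N']$ into blocks of length $B$ and a remainder, on which we put $\tilde u=0$. On each block define $\tilde u$ by Lemma \ref{weak}, with $\phi_0=0$, degree $M$ and accuracy $\tau/4$. This costs $O(B)$ steps per block. Translates of $\psi$ have the same complexity, so $|\langle u-\tilde u,\psi\rangle|\le\tau/4+o(1)$.

On each block $\tilde u\bar\psi$ is a nilsequence of complexity $O(1)$, bounded by $M$. By Lemma \ref{primes}(ii), its averages over the block and over the multiples of $q$ in the block differ by at most $\tau/4+o(1)$, except for at most $C=O(1)$ primes $q\le B^{1/3}$. At most $8MC/\tau$ primes are exceptional for more than a proportion $\tau/(8M)$ of the blocks. For every other prime the total error is at most $3\tau/4+o(1)$.
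\end{proof}

We use the claim twice. First we show that a decoding task of length $N'$, with a suitably increased threshold, can be performed in $O(N')$ steps with a list of length $\log^{O(1)}N'$. Suppose that algorithm (D) for the parameter $\delta/2$ takes $O(X\log^CX)$ steps at length $X$. Compute $\tilde u$ with $\tau=\delta/2$. Run that algorithm on $m\mapsto\tilde u(qm)$, at length $\lfloor N'/q\rfloor$, for each of the first $T$ primes $q>\log^CN'$, where $T$ is a large constant. These primes are less than $B^{1/3}$, and the total cost is $O(N')$.

We may take the hidden sequence $g$ to be reduced. By the claim and Lemma \ref{primes}(i), $g(q\cdot)$ is admissible for at least one of our primes. For that prime some answer $g^*$, which we reduce, satisfies $g(q\cdot)=\beta g^*\rho$, with $\beta$ $(O(1),N'/q)$-smooth and $\rho$ $O(1)$-rational. Then
\[ g(n)=\beta(n/q)\,g^*(n/q)\,\rho(n/q). \]
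The first factor is $(O(1),N')$-smooth. The last has bounded coefficients, because the other three sequences do, and they have a common denominator $O(q^s)$. So there are $q^{O(1)}$ possibilities for it. We list all the resulting products $g^*(\cdot/q)\rho(\cdot/q)$, and one of them is $\sim g$.

Proposition \ref{reduce} now yields, in $O(N')$ steps, at most $\log^{C'}N'$ candidates, one of which is within $\eps/2$ of optimal. It remains to choose between them. We may assume that the $\Phi_a$ are Lipschitz. Apply the claim to each of the functions $u_a=1_{f=a}$. For any candidate $g^*$, the quantity
\[ \sum_{a\in\mathcal A}\E_{m\in[N'/q]}\tilde u_a(qm)\Phi_a(g^*(qm)\Gamma) \]
is within $\eps/8$ of $S(g^*)$ for all but $O(1)$ primes $q\le B^{1/3}$. Evaluate its real part to within $\eps/8$ for the first $T'$ primes $q>\log^{C'}N'$, where $T'$ is a large constant, and take the median. This gives $S(g^*)$ to within $\eps/4$, and the cost for all candidates together is $O(N')$. We output the candidate with the largest median. Thus $N'$ is fast, and Theorem \ref{opt}(a) follows.

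\section{Proof of the decoding proposition}\label{dec-sec}

Proposition \ref{decode} will follow from three lemmas.\vspace{11pt}

\textsc{Rigidity.} Two correlated orbits which agree on a generic row must nearly agree a little way off it.

\begin{lemma}\label{rigid}
Let $F$ be primitive on $G/\Gamma$, and let $\delta,\kappa>0$. There are positive integers $A_1,Q,L_0$ with the following property. Suppose that $L\ge L_0$, that $p,p'\in\poly(\Z^2,G_\bullet)$, that $p(\cdot,0)=p'(\cdot,0)$ is $(A_1,L)$-generic, and that
\[ \big|\E_{n\in[L]^2}F(p(n)\Gamma)\overline{F(p'(n)\Gamma)}\big|\ge\delta. \]
Then $d(p(0,Q)\Gamma,p'(0,Q)\Gamma)\le\kappa$.
\end{lemma}

\begin{proof}
Implied constants here depend only on $G/\Gamma$, $F$ and $\delta$. Apply Lemma \ref{factor} in $G\times G$ at scale $L$, with a growth function for which Lemma \ref{average} applies to $F\otimes\bar F$ with error $\delta/2$. We get
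\[ (p,p')=(\beta,\beta')(v,v')(\rho,\rho') \]
with $M=O(1)$, where $(v,v')$ takes values in one of $O(1)$ rational subgroups $H$.

The group $H$ does not contain $\{1\}\times Z$. If it did, translation by this subgroup would show that all the integrals in Lemma \ref{average} vanish, contradicting the hypothesis.

By Lemma \ref{basic}(iv), $v(\cdot,0)$ and $v'(\cdot,0)$ are as generic in $G$ as we please if $A_1$ is large. A proper rational subgroup of $G$ is killed by a non-trivial horizontal character. As there are only $O(1)$ possibilities for $H$, both projections of $H$ must be all of $G$. It follows that $\{x:(1,x)\in H\}$ is a connected normal subgroup of $G$. It does not contain the one-dimensional centre, so it is trivial. Hence $H$ is the graph of one of $O(1)$ rational homomorphisms $\sigma:G\to G$, and $v'=\sigma(v)$.

By Lemma \ref{basic}(iii) there are a fixed $Q=O(1)$, which is a period of $\rho\Gamma$ and $\rho'\Gamma$, and a fixed subgroup $\Lambda$ of finite index in $\Gamma$, such that
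\[ T(x\Lambda):=\beta(0)x\rho(0)\Gamma,\qquad T'(x\Lambda):=\beta'(0)\sigma(x)\rho'(0)\Gamma \]
are well-defined $O(1)$-Lipschitz maps from $G/\Lambda$ to $G/\Gamma$. Let $0<\tau<1$. For $n\in Q\Z^2$ with $|n|\le\tau L$, smoothness gives
\begin{equation}\label{near}
d\big(p(n)\Gamma,T(v(n)\Lambda)\big)\ll\tau,\qquad d\big(p'(n)\Gamma,T'(v(n)\Lambda)\big)\ll\tau.
\end{equation}
Since $p(a,0)=p'(a,0)$, we have $d(Tx,T'x)\ll\tau$ at all the points $x=v(a,0)\Lambda$ with $Q\mid a$ and $1\le a\le\tau L$. By Theorem \ref{equi}, these points are $\tau$-dense in $G/\Lambda$ once $A_1$ and $L_0$ are large in terms of $\tau$. So $d(Tx,T'x)\ll\tau$ for all $x$. Now use \eqref{near} at $n=(0,Q)$, and take $\tau$ small in terms of $\kappa$.
\end{proof}

\textsc{Finding a generic row.}

\begin{lemma}\label{row}
Given $R,s\ge1$, there are positive integers $K,C$ with the following property. Let $X\ge2$ be an integer, and suppose that $1\le i_r\le s$ and $\|K\lambda_r\|\ge(C/X)^{i_r}$ for $1\le r\le R$. Call $m$ good if $\|\lambda_rm^{i_r}\|\ge1/(10R)$ for every $r$. Then at least half of the $m\in[X]$ are good. So is at least one of the $O(\log^RX)$ numbers in $[X]$ of the form $\sum_{r=1}^Rc_r2^{j_r}$ with $c_r\in[C]$ and $j_r\ge0$.
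\end{lemma}

\begin{proof}
By Theorem \ref{equi} on the circle there is an integer $A$ such that every $(A,Y)$-generic real polynomial $P$ of degree $\le s$ has $\|P(m)\|<1/(10R)$ for at most $Y/(2R)$ values $m\in[Y]$. Put $K=A!$, $Y_0=2^{s+2}KA$ and $C=RY_0$. A polynomial with leading term $\mu m^i$ is $(A,Y)$-generic whenever $\|K\mu\|>KAY^{-i}$. Taking $Y=X$ gives the first assertion.

For the second, let $j_r\ge0$ be least such that $\|K\lambda_r2^{j_ri_r}\|\ge2^{-s-1}$. Until that point, each increase of $j$ multiplies $\|K\lambda_r2^{ji_r}\|$ by exactly $2^{i_r}$. Hence $2^{j_ri_r}\|K\lambda_r\|\le1/2$, and so $2^{j_r}\le X/C$. Choose $c_1,\dots,c_R\in[Y_0]$ at random and put $m=\sum_rc_r2^{j_r}\le X$. With the other variables fixed, $\lambda_rm^{i_r}$ is a polynomial in $c_r$ with leading coefficient $\lambda_r2^{j_ri_r}$, so it is $(A,Y_0)$-generic. Thus $m$ is good with probability at least $1/2$.
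\end{proof}

\textsc{Reading off a sequence from its orbit.} The next lemma depends on the case of polynomial phases, which we treat separately in \S\ref{phase-sec}.

\begin{lemma}\label{lift}
For every filtered nilmanifold $G/\Gamma$ and $0<c\le1$ there is a $\kappa>0$ for which the following task is feasible. The input is $y:[N]\to G/\Gamma$. The hidden sequence $g$ satisfies $d(y(n),g(n)\Gamma)\le\kappa$ for at least $cN$ values of $n$. A correct answer is an explicit $g^*$ with $g\sim g^*$.
\end{lemma}

\begin{proof}
We induct on $\dim G$, the case $\dim G=0$ being trivial. We may assume that $g$ is reduced. Let $W$ be a one-dimensional rational subgroup of the last non-trivial term of the filtration. It is central, and we identify it with $\R$ so that $W\cap\Gamma=\Z$.

If $\kappa$ is small, the inductive hypothesis and Lemma \ref{polish} apply in $G/W$. Lifting the result by a rational linear section, we obtain an explicit $g_1$ with $g=\beta zg_1$. Here $\beta$ is $(O(\kappa),N)$-smooth and $z$ is a polynomial sequence in $W$, that is, a real polynomial. For at least $cN$ values of $n$ we then have $d(y(n),z(n)g_1(n)\Gamma)\ll\kappa$.

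Given $n$, we can compute in $O(1)$ steps a point $w(n)\in\R/\Z$ which minimises $d(y(n),w(n)g_1(n)\Gamma)$ to within $\kappa$. The circle acts smoothly and freely on the compact manifold $G/\Gamma$, so $d(tx,x)\gg\|t\|$. Therefore $\|w(n)-z(n)\|\ll\kappa$ for at least $cN$ values of $n$, with an implied constant depending only on $G/\Gamma$.

Put $J=\lceil6/c\rceil$. The Fej\'er kernel $\sum_{|k|<J}(1-|k|/J)e(kt)$ is non-negative, and is at least $J/3$ when $\|t\|\le1/(2J)$. For small $\kappa$, its average at the points $t=w(n)-z(n)$ is thus at least $2$. So for some $1\le k<J$,
\[ \big|\E_{n\in[N]}e(kw(n))e(-kz(n))\big|\ge1/(2J). \]
Guess $k$. Lemma \ref{phase} supplies $z^*$ with $kz\sim z^*$, and so $z\sim z^*/k$. Since $W$ is central, $g\sim(z^*/k)g_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decode}]
We choose the constants in the following order. Take $\kappa$ from Lemma \ref{lift} with $c=\delta^3/32$. Take $A_1,Q,L_0$ from Lemma \ref{rigid}, with $\delta^2/8$ and $\kappa/2$ in place of $\delta$ and $\kappa$. Let $\eta_1,\dots,\eta_R$ be the horizontal characters with $0<|\eta|\le A_1$, and take $K,C$ from Lemma \ref{row}. Fix an integer $L>\max(L_0,10RA_1)$. Finally take $A$, and hence $N$, very large. Put
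\[ N_1=\Big\lfloor\frac{\delta N}{100L}\Big\rfloor,\qquad X=\Big\lfloor\frac{\delta N_1}{100L\cdot L!}\Big\rfloor. \]

\emph{The base point.} Extend $u$ by zero, and put $w(n)=u(n)\overline{F(g(n)\Gamma)}$ and
\[ V(n)=\E_{b\in[L]}\E_{h\in[N_1]}w(n+bh). \]
The averages of $V$ and $w$ over $[N]$ differ by at most $LN_1/N$, so $|V(n_*)|\ge0.99\delta$ for some $n_*\in[N]$. If $n\equiv n_*\pmod{L!}$, shifting $h$ shows that $|V(n)-V(n_*)|\le2|n-n_*|/N_1$. Guess an integer $n_0\equiv n_*\pmod{L!}$ with $|n_0-n_*|\le\delta N_1/100$; this needs only $O(1)$ alternatives. Then for \emph{every} $h_0=L!\,m$ with $m\in[X]$,
\begin{equation}\label{box}
\big|\E_{h\in[N_1]}\E_{a,b\in[L]}w(n_0+ah_0+bh)\big|=\big|\E_{a\in[L]}V(n_0+ah_0)\big|\ge3\delta/4.
\end{equation}

\emph{The row.} For each $r$, the polynomial $\eta_r(g(n_0+L!\,n))$ has a term $\lambda_rn^{i_r}$ with $i_r\ge1$ and $\|K\lambda_r\|\ge(C/X)^{i_r}$. Otherwise, undoing the substitution, the coefficient of $n^i$ in $K(L!)^s\eta_r(g(n))$ would be within $O(N^{-i})$ of an integer for every $i\ge1$. This contradicts genericity if $A$ is large.

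Choose a good $m$ by Lemma \ref{row}: in (D) we try the whole list, and in (R) we choose at random from $[X]$. Put $h_0=L!\,m$. The coefficient of $a^{i_r}$ in $\eta_r(g(n_0+ah_0))$ is $\lambda_rm^{i_r}$, and $1/(10R)>A_1/L$. So $a\mapsto g(n_0+ah_0)$ is $(A_1,L)$-generic.

\emph{The table.} For $h\in[N_1]$ put
\[ p_h(a,b)=g(n_0+ah_0+bh),\qquad u_h=\big(u(n_0+ah_0+bh)\big)_{a,b\in[L]}, \]
and let $F_h$ be the function $F(p_h(\cdot)\Gamma)$ on $[L]^2$. The arrays $u_h$ lie in a fixed finite set $\mathcal U$, and all the $p_h$ have the same row $b=0$. By \eqref{box}, the set $E$ of $h$ with $|\langle u_h,F_h\rangle|\ge\delta/2$ has size at least $\delta N_1/4$.

For $x\in\mathcal U$ let $E_x=\{h\in E:u_h=x\}$. Take a maximal subset of $E_x$ whose distinct members satisfy $|\langle F_h,F_{h'}\rangle|\le\delta^2/8$. By Lemma \ref{bessel} it has at most $8/\delta^2$ elements. By maximality and Lemma \ref{rigid}, for each $h\in E_x$ there is a member $h'$ with $d(p_h(0,Q)\Gamma,p_{h'}(0,Q)\Gamma)\le\kappa/2$. So a fixed finite $\kappa/2$-net of $G/\Gamma$ contains a point $T(x)$ such that
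\[ d\big(T(u_h),g(n_0+Qh)\Gamma\big)\le\kappa \]
for a proportion at least $\delta^2/8$ of the $h\in E_x$. Summing over $x$, we see that this inequality holds for at least $cN_1$ values of $h$.

There are only $O(1)$ maps from $\mathcal U$ to the net, so we may guess $T$. Apply Lemma \ref{lift} at length $N_1$ to $y(h)=T(u_h)$, each value of which costs $L^2$ queries. We obtain $g'$ with $g(n_0+Q\cdot)\sim g'$ at scale $N_1$. As $N_1\gg N$ and $n_0=O(N)$, the substitution $h=(n-n_0)/Q$ preserves smoothness and rationality up to constants. Hence $g\sim g'((\cdot-n_0)/Q)$.
\end{proof}

\section{On finding polynomial phases}\label{phase-sec}

It remains to deal with the circle. We use nothing from \S\ref{dec-sec} here.

\begin{lemma}\label{phase}
For every $d\ge1$ and $0<\delta\le1$ the following task is feasible. The input is $u:[N]\to\D$. The hidden object is a real polynomial $P$ of degree $\le d$ with $|\E_{n\in[N]}u(n)e(-P(n))|\ge\delta$. A correct answer is an explicit $P^*$ of degree $\le d$ with $P\sim P^*$.
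\end{lemma}

If $N=O(1)$ then $P\sim0$, so we assume that $N$ is large. Extend $u$ by zero.\vspace{11pt}

\textsc{The deterministic algorithm.} At the cost of halving $\delta$, we may assume that $N$ is a power of two. Let $K=\lceil100d/\delta\rceil$. For a dyadic interval $I=x+[2^j]$ let $\mathcal G_I$ be the grid of polynomials $\sum_{i=1}^d\theta_i(n-x)^i$ with $\theta_i\in(K|I|^i)^{-1}\Z/\Z$. Let $P_I\in\mathcal G_I$ be obtained from $P$ by expanding about $x$, dropping the constant and rounding. On $I$, the function $e(P-P_I)$ is within $\delta/10$ of a constant. By the \emph{correlation} of a polynomial $P'$ on $I$ we mean $|\E_{n\in I}u(n)e(-P'(n))|$.

Only $O(1)$ members of $\mathcal G_I$ have correlation at least $\delta/4$ on $I$. To see this, call two of them linked if $|\E_Ie(P_1-P_2)|>\delta^2/32$. By Theorem \ref{equi}, their coefficients then satisfy $\|k(\theta_i-\theta_i')\|\ll|I|^{-i}$ for all $i$ and some $1\le k\ll1$. So each is linked to $O(1)$ others. By Lemma \ref{bessel}, a family with no links has at most $32/\delta^2$ members.

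We build lists $\mathcal L_I\subseteq\mathcal G_I$ from the bottom up, with $\mathcal L_I=\mathcal G_I$ when $|I|=1$. If $I$ is a half of $J$, then re-expanding $P_I$ about the endpoint of $J$ gives the $i$th coefficient of $P_J$ to within $O(|J|^{-i})$ modulo $1$. Thus $P_I$ leaves $O(1)$ candidates for $P_J$. Form these candidates from every member of the lists of the two halves of $J$. Estimate their correlations on $J$, keeping all with correlation at least $\delta/2$ and none with correlation below $\delta/4$. All the lists have size $O(1)$, so this takes $O(|J|)$ steps, and $O(N\log N)$ in all.

If $P$ has correlation at least $\delta$ on an interval, then the same is true on one of its halves. So there is a chain of such intervals from a singleton up to $[N]$. By induction $P_I\in\mathcal L_I$ all along the chain, and $P\sim P_{[N]}$.\vspace{11pt}

\textsc{The randomised algorithm in degree one.} We may take $P(n)=\alpha n$. Put $c=\E_{n\in[N]}u(n)e(-\alpha n)$ and $X=\lfloor\delta N/1000\rfloor$, and let $\kappa>0$ be a small absolute constant. Choose $h_1,\dots,h_K\in[N]$ independently at random, and put
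\[ U(n)=\E_{j\in[K]}u(n+h_j)e(-\alpha h_j). \]
For $n\in[2X]$ this has variance at most $1/K$, and its mean is within $\delta/500$ of $ce(\alpha n)$. Take $K$ large in terms of $\delta$ and $\kappa$. By the inequalities of Chebyshev and Markov, with probability at least $1/2$ we have $|U(n)-ce(\alpha n)|\le\delta/250$ for all but $\kappa X$ values $n\in[2X]$. Assume this, and guess the numbers $e(-\alpha h_j)$ to within $\delta/250$.

Given $m\in[X]$, we can now choose $n\in[X]$ at random and compare the arguments of $U(n+m)$ and $U(n)$. In $O(1)$ steps this gives a \emph{reading} $y(m)\in\frac1{200}\Z/\Z$ such that $\|y(m)-m\alpha\|\le1/100$, except with probability at most $2\kappa$. Different readings fail independently.

Let $C_0$ be a large absolute integer, and then let $c_0>0$ be small. Put $r=\lceil c_0\log\log N\rceil$, $t=2^r$, $T=40t$, $R=C_0r$ and $\mathcal G=\frac1{100T}\Z/\Z$. If $\|\phi\|\ge1/(8t)$ then $|\E_{m\in[T]}e(m\phi)|\le1/10$. Taking real parts, we find that $\|m\phi\|>1/10$ for a proportion at least $0.39$ of the $m\in[T]$. Choose $m_1,\dots,m_R\in[T]$ at random. By Hoeffding's inequality and the union bound, with probability at least $1/2$,
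\begin{equation}\label{code}
\#\{j:\|m_j\phi\|>1/10\}\ge R/3\quad\text{for all }\phi\in\mathcal G\text{ with }\|\phi\|\ge1/(8t).
\end{equation}
Assume this too. For each of the $200^R$ words $(y_j)_{j\in[R]}$, tabulate a $\phi\in\mathcal G$, if there is one, such that $\|m_j\phi-y_j\|\le1/50$ for more than $5R/6$ values of $j$. This takes $O(200^RTR)=O(\log N)$ steps if $c_0$ is small.

For a positive integer $\ell\le X/T$, take the readings $y(\ell m_j)$ and consult the table. Fewer than $R/6$ of them fail, except with probability at most $2^R(2\kappa)^{R/6}$. This is at most $(\log N)^{-2}$ if $\kappa$ is small. When fewer than $R/6$ fail, the point $\phi_0\in\mathcal G$ nearest to $\ell\alpha$ qualifies for the table. The actual entry $\phi$ then has $\|m_j(\phi-\phi_0)\|\le1/25$ for more than $2R/3$ values of $j$. By \eqref{code} we get $\|\phi-\phi_0\|<1/(8t)$, and so $\|\phi-\ell\alpha\|\le1/(4t)$.

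Do this for $\ell_k=\min(t^k,\lfloor X/T\rfloor)$, $k=0,1,\dots$, obtaining $\phi^{(k)}$, until $\ell_k=\lfloor X/T\rfloor$. There are $O(\log N/r)$ rounds of $O(r)$ steps each, and with probability $1-o(1)$ all of them succeed. Put $\alpha_0=\phi^{(0)}$, and let $\alpha_{k+1}$ be the solution of $\ell_{k+1}x\equiv\phi^{(k+1)}\pmod1$ nearest to $\alpha_k$. Then $\|\alpha-\alpha_k\|\le1/(4t\ell_k)$ by induction. Indeed, some solution lies within $1/(4t\ell_{k+1})$ of $\alpha$, and hence within $3/(8\ell_{k+1})$ of $\alpha_k$, while the solutions are $1/\ell_{k+1}$ apart. The last $\alpha_k$ has $\|\alpha-\alpha_k\|\ll1/N$, as required.\vspace{11pt}

\textsc{The randomised algorithm in higher degree.} Let $d\ge2$, and let $\alpha$ be the coefficient of $n^d$ in $P$. Squaring the hypothesis shows that
\[ \big|\E_{n\in[N]}u(n+h)\overline{u(n)}\,e(P(n)-P(n+h))\big|\ge\delta^2/4 \]
for $\gg N$ values $h\in[N]$. At most $N^2/C$ pairs in $[N]^2$ have a common factor exceeding the integer $C$. So with probability $\gg1$ a random pair $h,h'$ consists of two such values, with $h\gg N$ and $\gcd(h,h')\ll1$.

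Apply the algorithm of degree $d-1$ to both. With probability $\gg1$ the leading coefficients $\theta,\theta'$ of its answers satisfy
\[ h\lambda=q\theta+k+O(N^{1-d}),\qquad h'\lambda=q\theta'+k'+O(N^{1-d}). \]
Here $q$ is a fixed positive integer, $\lambda=qd\alpha$, and $k,k'$ are unknown integers. Eliminating $\lambda$ gives $h'k-hk'=q(h\theta'-h'\theta)+O(1)$, so we may guess the integer $w=h'k-hk'$. The congruence $h'k\equiv w\pmod h$ has $O(1)$ solutions modulo $h$, which Euclid's algorithm finds in $O(\log N)$ steps. Guessing the right one gives $\lambda$ modulo $1$ to within $O(N^{-d})$.

One more guess gives a rational $\alpha^*$ with $\|\alpha-\alpha^*\|\le\delta/(20N^d)$. Then $u(n)e(-\alpha^*n^d)$ has correlation at least $\delta/2$ with $e(P(n)-\alpha n^d)$, and we finish with the algorithm of degree $d-1$. No place queried depends on an earlier answer. This proves Lemma \ref{phase}, and with it Proposition \ref{decode} and Theorems \ref{opt} and \ref{main}.

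\section{Counting patterns, and the lower bounds}

\textsc{Counting.} Let $\Psi=(\psi_1,\dots,\psi_t):\Z^D\to\Z^t$ be any system of linear forms. As in \cite{gt}, let $\Psi^{[i]}\subseteq\R^t$ be the span of the coordinatewise powers $\Psi(n)^i$. By polarisation \cite[Lemma 3.3]{gt}, products from $\Psi^{[i]}$ and $\Psi^{[j]}$ span $\Psi^{[i+j]}$. Hence $\bigoplus_i\fu_i\otimes\Psi^{[i]}$ is a rational graded subalgebra of $\fu^t$, generated by the elements $Y_j\otimes w$ with $w\in\Psi^{[d_j]}$. Call the corresponding group $U^{[\Psi]}$, and give it the lattice $\Lambda^{[\Psi]}=U^{[\Psi]}\cap\Lambda^t$. In our setting Altman's counting lemma \cite{altman} takes the following form.

\begin{lemma}\label{count}
Fix $U/\Lambda$, $\Psi$ and $A$. If $\alpha$ is $(A',N)$-independent with $A'$ sufficiently large, then $g^\Psi(n):=(g_\alpha(\psi_i(n)))_{i\le t}$ is $(A,N)$-generic in $U^{[\Psi]}$.
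\end{lemma}

\begin{proof}
We have $\log g^\Psi(n)=\sum_j\alpha_jY_j\otimes\Psi(n)^{d_j}$. Regard a horizontal character with $0<|\eta|\le A$ as a linear form on the Lie algebra. It is non-zero on some $Y_j\otimes w$, and we may take $w$ to be the coefficient of a monomial $n^i$ in $\Psi(n)^{d_j}$, since these span $\Psi^{[d_j]}$. The coefficient of $n^i$ in $\eta\circ g^\Psi$ is $\sum_{k:d_k=d_j}\eta(Y_k\otimes w)\alpha_k$. This is a non-trivial rational combination of bounded height. Clear denominators and use independence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{patterns}]
For bounded $N$ we compute directly. Otherwise apply Theorem \ref{main}(a) with a small $\eps'$ and a rapid $\Grow$. We take $s$ large enough that the average is bounded by a constant times the $U^{s+1}[N]$-norm of any one factor \cite[Theorem 4.1]{gt}. Replacing $f$ by $f_\nil$ then changes the average by $O(\eps'+1/\Grow(M))$.

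Cut $[N]^D$ into small boxes and residue classes modulo $q$. By Lemma \ref{count} and Theorem \ref{equi}, the average for $f_\nil$ is within $\eps/4$ of
\[ \int_{y\in[0,1]^D}\E_{r\in(\Z/q\Z)^D}\int_{x\in U^{[\Psi]}/\Lambda^{[\Psi]}}\prod_{i=1}^tF(x_i,\psi_i(r),\psi_i(y))1_{[0,1]}(\psi_i(y)). \]
This number depends only on the model, which comes from a finite list. An approximation to it can therefore be stored in the program.
\end{proof}

\textsc{Lower bounds.}

\begin{proof}[Proof of Proposition \ref{lower}]
Modulation invariance and monotonicity of the Gowers norms give $|\E_{n\in[N]}u(n)e(\theta n)|\le2^{s+1}\|u\|_{U^{s+1}[N]}$. So a correct output satisfies
\begin{equation}\label{fourier}
|\E_{n\in[N]}(f-f_\nil)(n)e(\theta n)|\le1/8\quad\text{for all }\theta.
\end{equation}
Suppose that a deterministic algorithm queries fewer than $N/2$ places when $f=0$. It gives the same output when $f$ is the indicator of the remaining places. This contradicts \eqref{fourier} with $\theta=0$.

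For $1\le k<N$ let $f_k$ be the indicator of the set where $\cos(2\pi kn/N)>0$. Then
\[ \E_nf_k(n)\cos(2\pi kn/N)=\tfrac12\E_n|\cos(2\pi kn/N)|\ge\tfrac14. \]
By \eqref{fourier} and Parseval's identity, one function $f_\nil$ is correct for at most $64$ of the $f_k$. Once its random choices are fixed, an algorithm with $T$ queries has at most $2^T$ outputs. Averaging over $k$ gives $64\cdot2^T\ge(N-1)/2$.
\end{proof}

\appendix
\section{Properties of generic sequences}\label{app}

Fix a filtered nilmanifold $G/\Gamma$ and an integer $D\ge1$. All constants may depend on them.

\begin{lemma}[Basic facts]\label{basic}
Let $A\ge1$.

\textup{(i)} The product of two $(A,N)$-smooth sequences, and the inverse of one, are $(O_A(1),N)$-smooth. The same holds for rational sequences. Sequences in $\poly(\Z^D,\Gamma_\bullet)$ are $O(1)$-rational.

\textup{(ii)} Let $n,n'\in[-2N,2N]^D$ and $x\in G/\Gamma$. If $\beta$ is $(A,N)$-smooth, then $d(\beta(n)x,\beta(n')x)\ll_A|n-n'|/N$. If $\beta$ is $(\tau,N)$-smooth with $\tau\le1$, then $d(\beta(n)x,x)\ll\tau$.

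\textup{(iii)} There are an integer $Q(A)$, a subgroup $\Lambda(A)$ of finite index in $\Gamma$, and a finite subset of $G/\Gamma$ fixed pointwise by $\Lambda(A)$, such that for every $A$-rational $\rho$ the point $\rho(n)\Gamma$ lies in this subset and depends only on $n\bmod Q(A)$.

\textup{(iv)} Let $g$ be $(A',N)$-generic, with $A'$ sufficiently large. Then $\beta g\rho$ is $(A,N)$-generic whenever $\beta$ is $(A,N)$-smooth and $\rho$ is $A$-rational. So is the image of $g$ in a fixed rational quotient, and so is $g$ itself with respect to a fixed commensurable lattice.
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the Baker--Campbell--Hausdorff formula and compactness. For (iii) see \cite[Lemmas A.11 and A.12]{gt2}. The values of all $A$-rational sequences generate, with $\Gamma$, a lattice containing $\Gamma$ with finite index, and $\Lambda(A)$ is the normal core of $\Gamma$ in it. In (iv), a horizontal character violating the conclusion has a bounded multiple which, pulled back to $G$, violates the hypothesis.
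\end{proof}

We use the quantitative equidistribution theorem of Green and Tao \cite[Theorem 8.6]{gt2} for equal side lengths. The statement below is the contrapositive of \cite[Theorem 3.6]{gt}, after multiplying the character by $s!$ to pass from binomial coefficients to monomials.

\begin{theorem}[Equidistribution]\label{equi}
For every $\tau>0$ and $Q\ge1$ there is an $A$ with the following property. If $g\in\poly(\Z^D,G_\bullet)$ is $(A,N)$-generic, and $P$ is the intersection of a box in $[-N,N]^D$ with a coset of $Q\Z^D$, then
\[ \Big|\sum_{n\in P}\Big(\Phi(g(n)\Gamma)-\int_{G/\Gamma}\Phi\Big)\Big|\le\tau N^D\|\Phi\|_{\Lip} \]
for every Lipschitz function $\Phi$ on $G/\Gamma$.
\end{theorem}

Enumerate the rational subgroups of $G$ as $G=H_1,H_2,\dots$. The next lemma is the usual factorisation argument; compare \cite[Lemma 2.10]{gt}.

\begin{lemma}[Factorisation]\label{factor}
Let $\Grow$ be a growth function. For every $N$ and $g\in\poly(\Z^D,G_\bullet)$ there are $M=O_\Grow(1)$, a group $H\in\{H_1,\dots,H_M\}$, and a factorisation $g=\beta v\rho$, where $\beta$ is $(M,N)$-smooth, $\rho$ is $M$-rational, and $v$ takes values in $H$ and is $(\Grow(M),N)$-generic there. If $g$ is reduced, the coefficients of $\rho$ may be taken to be at most $M$.
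\end{lemma}

\begin{proof}
Start with $H=G$, $v=g$ and $M=1$. If $v$ is not $(\Grow(M),N)$-generic, there is a horizontal character of $H$ with $0<|\eta|\le\Grow(M)$ and $\eta(v(n))=\sum_i(z_i+\theta_i)n^i$, where $z_i\in\Z$ and $|\theta_i|\le\Grow(M)N^{-|i|}$. Omit those $i$ for which $\eta$ kills $H_{(|i|)}$, as their terms vanish. For the others fix a rational $Y_i\in\log H_{(|i|)}$ with $\eta(\exp Y_i)=1$. Put
\[ \beta'(n)=\exp\sum_i\theta_in^iY_i,\qquad\rho'(n)=\exp\sum_iz_in^iY_i. \]
Then $v'=(\beta')^{-1}v(\rho')^{-1}$ takes values in $\ker\eta$. Replace $\beta,v,\rho,H$ by $\beta\beta',v',\rho'\rho,\ker\eta$, increase $M$ accordingly, and repeat. If $g$ is reduced then the $z_i$ are bounded at every stage. There are at most $\dim G$ rounds.
\end{proof}

\begin{lemma}[Averages]\label{average}
For every $M$ and $\tau>0$ there is an $A$ with the following property. Let $g=\beta v\rho$, where $\beta$ is $(M,N)$-smooth, $\rho$ is $M$-rational, and $v$ is $(A,N)$-generic in some $H\in\{H_1,\dots,H_M\}$. Then
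\[ \Big|\E_{n\in[N]^D}\Big(\Phi(g(n)\Gamma)-\int_{H/(H\cap\Lambda(M))}\Phi(\beta(n)x\rho(n)\Gamma)\,dx\Big)\Big|\le\tau\|\Phi\|_{\Lip} \]
for every Lipschitz function $\Phi$ on $G/\Gamma$.
\end{lemma}

\begin{proof}
Cut $[N]^D$ into $K^D$ boxes of diameter $O(N/K)$, and each of these into residue classes modulo $Q(M)$. On each piece $\rho(n)\Gamma$ is constant, and we may freeze $\beta(n)$ at a cost of $O_M(\|\Phi\|_{\Lip}/K)$. The frozen integrand has Lipschitz norm $O_M(\|\Phi\|_{\Lip})$. Take $K$ large, and apply Theorem \ref{equi} to $v$ on each piece.
\end{proof}

\begin{lemma}[Progressions of prime difference]\label{primes}
Let $D=1$, and let $q$ range over the primes up to $N^{1/3}$.

\textup{(i)} For every $A$ there is an $A'$ with the following property. If $g$ is $(A',N)$-generic then, for all but $O_A(1)$ primes $q$, the sequences $g(r+q\cdot)$ with $0\le r<q$ are all $(A,\lfloor N/q\rfloor)$-generic.

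\textup{(ii)} Let $\psi$ be a nilsequence of complexity $\le M_0$, and let $\tau>0$. For all but $O_{M_0,\tau}(1)$ primes $q$, and all $0\le r<q$,
\[ |\E_{m\in[N/q]}\psi(r+qm)-\E_{n\in[N]}\psi(n)|\le\tau. \]
\end{lemma}

\begin{proof}
We may assume that $N$ is large, since otherwise there are only $O(1)$ primes.

(i) It suffices to show that a single character $\eta$ cannot violate the conclusion for two distinct primes $q,q'$, with residues $r,r'$ say. Suppose it does, and choose $0\le n_1<qq'$ lying in both residue classes. For $i\ge1$ the coefficient of $m^i$ in $\eta(g(r+qm))$ is within $O_A((q/N)^i)$ of an integer. This property survives a shift of $m$ by an integer of size $O(N/q)$, so it also holds with $n_1$ in place of $r$. The same applies to $q'$. Hence the coefficients $\alpha_i$ of $\eta(g(n_1+n))$ satisfy
\[ \alpha_i=a_i/q^i+O_A(N^{-i})=a_i'/(q')^i+O_A(N^{-i}) \]
for some integers $a_i,a_i'$. As $qq'\le N^{2/3}$, the two fractions are equal, and so they are integers. Shifting back by $n_1$, we find that $g$ is not $(O_A(1),N)$-generic.

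(ii) Write $\psi(n)=\Phi(g(n)\Gamma)$, and factorise $g=\beta v\rho$ with a rapid growth function. The sequence $\beta(r+q\cdot)$ is $(O(M),\lfloor N/q\rfloor)$-smooth, and $\rho(r+q\cdot)$ is $M$-rational. By (i), for all but $O(1)$ primes $v(r+q\cdot)$ is generic enough for Lemma \ref{average}. That lemma then evaluates both averages to within $\tau/4$. If $q\nmid Q(M)$, both main terms equal
\[ \int_0^1\E_{a\in[Q(M)]}\int\Phi(\beta(Nt)x\rho(a)\Gamma)\,dx\,dt+O(q/N).\qedhere \]
\end{proof}

Finally we record the form of Bessel's inequality used above.

\begin{lemma}\label{bessel}
Let $u,\psi_1,\dots,\psi_k$ be vectors of norm at most $1$ in a Hilbert space, and let $\gamma>0$. If $|\langle u,\psi_j\rangle|\ge\gamma$ for all $j$, and $|\langle\psi_i,\psi_j\rangle|\le\gamma^2/2$ for $i\ne j$, then $k\le2/\gamma^2$.
\end{lemma}

\begin{proof}
Multiply the $\psi_j$ by unit scalars to make each $\langle u,\psi_j\rangle$ positive. Then $k^2\gamma^2\le\|\sum_j\psi_j\|^2\le k+k^2\gamma^2/2$.
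\end{proof}

\begin{thebibliography}{99}

\bibitem{ags} A.~Akavia, S.~Goldwasser and S.~Safra, \emph{Proving hard-core predicates using list decoding}, FOCS 2003.

\bibitem{adlry} N.~Alon, R.~A.~Duke, H.~Lefmann, V.~R\"odl and R.~Yuster, \emph{The algorithmic aspects of the regularity lemma}, J. Algorithms \textbf{16} (1994), 80--109.

\bibitem{altman} D.~Altman, \emph{A non-flag arithmetic regularity lemma and counting lemma}, arXiv:2209.14083.

\bibitem{four} V.~L.~Arlazarov, E.~A.~Dinic, M.~A.~Kronrod and I.~A.~Faradzev, \emph{On economical construction of the transitive closure of a directed graph}, Soviet Math. Dokl. \textbf{11} (1970), 1209--1210.

\bibitem{bht} A.~Bhattacharyya, P.~Hatami and M.~Tulsiani, \emph{Algorithmic regularity for polynomials and applications}, arXiv:1311.5090.

\bibitem{cgs} P.~Candela, D.~Gonz\'alez-S\'anchez and B.~Szegedy, \emph{Spectral algorithms in higher-order Fourier analysis}, arXiv:2501.12287.

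\bibitem{cbadg} D.~Castro-Silva, J.~Bri\"et, S.~Arunachalam, A.~Dutt and T.~Gur, \emph{An algorithmic Polynomial Freiman--Ruzsa theorem}, arXiv:2604.04547.

\bibitem{cg} L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{dgkr} S.~Datta, A.~Ghosh, C.~Kayal and M.~Roy, \emph{Constructive arithmetic regularity for abelian groups}, arXiv:2610.26368.

\bibitem{dns} A.~De, S.~Nadimpalli and R.~Servedio, \emph{Approximating sumset size}, SODA 2022.

\bibitem{fk} A.~Frieze and R.~Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{gl} O.~Goldreich and L.~Levin, \emph{A hard-core predicate for all one-way functions}, STOC 1989.

\bibitem{gkz} P.~Gopalan, A.~Klivans and D.~Zuckerman, \emph{List-decoding Reed--Muller codes over small fields}, STOC 2008.

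\bibitem{gt} B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, arXiv:1002.2028, as revised in 2020.

\bibitem{gt2} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540; erratum, \textbf{179} (2014), 1175--1183.

\bibitem{gtz} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{hikp} H.~Hassanieh, P.~Indyk, D.~Katabi and E.~Price, \emph{Nearly optimal sparse Fourier transform}, STOC 2012.

\bibitem{klt} D.~Kim, A.~Li and J.~Tidor, \emph{Cubic Goldreich--Levin}, arXiv:2207.13281.

\bibitem{krt} Y.~Kohayakawa, V.~R\"odl and L.~Thoma, \emph{An optimal algorithm for checking regularity}, SIAM J. Comput. \textbf{32} (2003), 1210--1235.

\bibitem{lss} J.~Leng, A.~Sah and M.~Sawhney, \emph{Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm}, arXiv:2402.17994.

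\bibitem{stv} M.~Sudan, L.~Trevisan and S.~Vadhan, \emph{Pseudorandom generators without the XOR lemma}, J. Comput. System Sci. \textbf{62} (2001), 236--266.

\bibitem{sz} E.~Szemer\'edi, \emph{Regular partitions of graphs}, Probl\`emes combinatoires et th\'eorie des graphes, CNRS, Paris, 1978, 399--401.

\bibitem{ttv} L.~Trevisan, M.~Tulsiani and S.~Vadhan, \emph{Regularity, boosting, and efficiently simulating every high-entropy distribution}, CCC 2009.

\bibitem{tw} M.~Tulsiani and J.~Wolf, \emph{Quadratic Goldreich--Levin theorems}, arXiv:1105.4372.

\bibitem{vj} P.~Van Den Eeckhaut and A.~Jamneshan, \emph{Local rigidity of self-joinings and factors of pro-nilsystems}, arXiv:2604.02089.

\end{thebibliography}
\end{document}
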